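# A Disorder-Free Josephson Array with Exact $p=4$ Spherical Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a long-range Josephson array of identical junctions in a uniform field and prove that its slow dynamics is that of the disordered $p=4$ spherical model. The array is obtained from a periodic one by deleting wires according to an arithmetic rule. When its size tends to infinity, and then the fraction $\alpha$ of its soft modes tends to zero, its rescaled correlation and response converge to the solution of the Crisanti–Horner–Sommers–Cugliandolo–Kurchan equations. This holds for every smooth temperature history in a window of width $\alpha^{1/4}$, on both sides of the glass transition. It survives errors in the wire positions whose allowed size does not shrink as the array grows.

&nbsp;

Much of the mean-field theory of glasses rests on the idea that a regular system can generate its own disorder. The standard disordered system is the spherical $p$-spin model, whose correlation and response obey closed equations [1]. These equations have been proved when the $p$-body couplings are independent Gaussian variables [2]. Can the same equations be exact for a system that has only pair interactions and no randomness? Can such a system be a circuit? We show here that the answer to both questions is yes.

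Chandra, Feigelman, Gershenson and Ioffe [3] proposed the periodic long-range Josephson array for this role. They identified its dynamics at small flux per strip with that of the $p=4$ model. The identification rests on a resummation of diagrams with an on-site self-energy [4], and it is heuristic, as are the related mappings of Ref. [5]. Rigorous work has since shown that iterations with suitable deterministic real matrices behave like those with orthogonally invariant random ones [6,7]. Fan, Misiakiewicz, Wang and Wen [8] obtained the corresponding limit of Langevin dynamics. That limit is a self-consistent single-site stochastic process, and it does not by itself give closed equations. The new ingredients below are the array and a proof that its single-site process reduces to the closed $p=4$ equations, over times that diverge as $\alpha\to0$.

Fix an integer $m\ge2$ and distinct primes $p_1,p_2\equiv1\pmod m$, and put $N_0=p_1p_2$. Take a periodic array with $N_0$ horizontal and $N_0$ vertical wires, numbered from $0$, with spacing $l$ and flux $\Phi_0/N_0$ per plaquette. *Keep horizontal wire $j$ only if $j$ is a nonzero $m$-th power modulo $p_1$, and vertical wire $k$ only if $k$ is a nonzero $m$-th power modulo $p_2$.* There remain $n\simeq2N_0/m$ wires, with the same junction at every crossing. In terms of $s_j=e^{i\phi_j}$ the energy is
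$$
{\cal H}=-T_0\,s^\dagger{\cal J}s,\qquad {\cal J}=\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix},\qquad U_{jk}=N_0^{-1/2}e^{2\pi ijk/N_0}.\tag{1}
$$
We use overdamped dynamics, as in Ref. [4], with spins of exactly unit length. In microscopic time units,
$$
d\phi_j=2\,{\rm Im}(\bar s_jh_j)\,dt+\sqrt2\,dW_j,\qquad h=\kappa{\cal J}s,\qquad\kappa=T_0/T.\tag{2}
$$
The $W_j$ are independent Brownian motions. The initial phases are independent and uniform, as after a quench from high temperature. We write
$$\alpha=1/m,\qquad\varepsilon=\alpha/2,\qquad\eta=\varepsilon^{1/8}.$$

Only one property of the array will be needed. Let $A_i$ be the set of nonzero $m$-th powers modulo $p_i$, and choose integers with $c_1p_2+c_2p_1=1$. Let ${\sf F}_i$ be the unitary matrix $p_i^{-1/2}e^{2\pi ic_ijk/p_i}$. By the Chinese remainder theorem, $U$ is the tensor product of the rows $A_1$ of ${\sf F}_1$ with the columns $A_2$ of ${\sf F}_2$. Hence $UU^\dagger=1\otimes{\sf F}_21_{A_2}{\sf F}_2^\dagger$ is a projection, with diagonal entries $|A_2|/p_2\to\alpha$. Expanding $1_{A_2}$ in multiplicative characters expresses its off-diagonal entries through Gauss sums and bounds them by $p_2^{-1/2}$. The same argument applies to $U^\dagger U$. Thus $P_\pm=({\cal J}^2\pm{\cal J})/2$ are mutually orthogonal projections, and
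$$
{\cal J}=P_+-P_-,\qquad\max_{j,k}|(P_\pm)_{jk}-\varepsilon\delta_{jk}|\to0\quad(p_1,p_2\to\infty).\tag{3}
$$
The limiting spectrum is that of the equally spaced array with flux $\alpha$ per strip. That array violates (3), because neighbouring wires feel almost the same field. The deletion rule is designed to remove this correlation, and we make no claim about the equally spaced array.

Define $B_j(t)=i\sqrt2\int_0^ts_j\,dW_j$ and
$$
C_n(t,u)=\frac1n\sum_j\bar s_j(u)s_j(t),\qquad\chi_n(t,u)=\frac1{2n}\sum_j\bar B_j(u)s_j(t).
$$
By Girsanov's formula, the mean of $\chi_n$ is the site-averaged linear response of $s_j(t)$ to a field added to $h_j$ during $[0,u]$. Let $\theta$ be any positive $C^1$ function on $[0,\infty)$, and impose the temperature history
$$
\kappa(t)=1+\eta^2\theta(\eta^6t).\tag{4}
$$
The $p=4$ equations for a symmetric correlation $C$ and a response $R$ are, for $\tau>\sigma$,
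$$
\begin{aligned}
(\partial_\tau+\mu(\tau))R(\tau,\sigma)&=\int_\sigma^\tau\Sigma(\tau,u)R(u,\sigma)\,du,\qquad\Sigma=\tfrac32C^2R,\\
(\partial_\tau+\mu(\tau))C(\tau,\sigma)&=\int_0^\tau\Sigma(\tau,u)C(u,\sigma)\,du+\tfrac12\int_0^\sigma C^3(\tau,u)R(\sigma,u)\,du,\\
\mu(\tau)\theta(\tau)&=1-\tfrac12\theta'(\tau)+2\int_0^\tau C^3(\tau,u)R(\tau,u)\,du,
\end{aligned}\tag{5}
$$
with $R(\tau,\tau)=1$ and $C(\tau,\tau)=\theta(\tau)$. After eliminating $\mu$ and integrating, this is a polynomial Volterra system. Gronwall's inequality shows that it has at most one continuous solution. Existence will follow from the proof.

**Theorem.** *Fix $\theta$, times $0<\sigma<\tau$, and $\delta>0$. For every sufficiently large $m$, with probability tending to one as $p_1,p_2\to\infty$,*
$$
\Big|\eta^{-2}C_n\Big(\frac\tau{\eta^6},\frac\sigma{\eta^6}\Big)-C(\tau,\sigma)\Big|<\delta,\qquad
\Big|\eta^{-2}\chi_n\Big(\frac\tau{\eta^6},\frac\sigma{\eta^6}\Big)-\int_0^\sigma R(\tau,u)\,du\Big|<\delta.\tag{6}
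$$
*The averages may also be taken over the horizontal or the vertical wires alone. For each such $m$ there is a $\delta_0>0$, independent of $n$, such that (6) still holds when any Hermitian matrix of norm at most $\delta_0$ is added to ${\cal J}$.*

For constant $\theta$, dividing $C$ and $\tau$ by $\theta$ turns (5) into the equations of Ref. [1] at inverse temperature $\theta^2/2$, for energy covariance $q^4/2$ per spin. Every positive temperature of the spherical model is therefore realized. The usual long-time analysis of those equations [1], which is not part of our proof, puts the transition at $\theta^4=27/2$, with a plateau $C=2\theta/3$. For the array this translates into
$$T_0/T_G-1\simeq(27\alpha/4)^{1/4},\qquad q_{EA}\simeq(4\alpha/3)^{1/4},$$
with the powers of $\alpha$ predicted in Ref. [4].

The mechanism is as follows. The soft modes grow until the mean cubic nonlinearity of the spins fixes their total amplitude, and this produces the spherical constraint. The fluctuating part of the same nonlinearity is smaller by a factor $\sqrt\alpha$ and acts as a random quartic energy. The difficulty is that the constraint relaxes on a time $\eta^{-2}$, while the glassy motion takes a time $\eta^{-6}$. Many corrections are then larger than the force we want to keep, and all of them must be absorbed into $\mu$.

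We first take the limit of large size at fixed $m$. This part adapts known methods to complex couplings and unit spins. They are the reduction of diagrams to cacti [7,9], polynomial approximation [6], conditioning of Haar matrices [10], and time discretization [8,11].

Let $\mathfrak g$ be a directed multigraph with an $n\times n$ matrix $A$ on each edge. Its value ${\rm val}(\mathfrak g)$ is the sum of $\prod A_{\rm head,tail}$ over all labellings of the vertices by wires. We use the bound of Mingo and Speicher [12]: *if the underlying undirected graph is connected and has no bridge, then*
$$
|{\rm val}(\mathfrak g)|\le n\prod\|A\|.\tag{7}
$$
Call a graph balanced if in-degree equals out-degree at each vertex. A connected balanced graph has no bridge.

**Lemma 1.** *Let $\mathfrak g$ be connected and balanced, and let each edge carry a fixed linear combination of $1,P_+,P_-$. Restrict the label of one vertex, the root, to a set $I$ with $|I|/n$ bounded below. Under (3), ${\rm val}(\mathfrak g)/|I|$ has a limit that depends on the matrices only through $\varepsilon$ and the coefficients, and does not depend on $I$.*

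*Proof.* We induct on the number of edges. When applying (7), we regard the restriction as a loop carrying a diagonal projection. By (3), each edge matrix is $a1+A^\circ$, where $a$ is determined by $\varepsilon$ and the coefficients, and all entries of $A^\circ$ tend to zero uniformly. By (7), a loop can be replaced by the number $a$ with error $o(n)$. A non-root vertex of degree two can be removed by multiplying its two matrices.

Suppose that neither move is available. In an ear decomposition starting at the root, the last ear has no interior vertex. It is thus a single edge, with ends $x\ne y$, whose removal leaves a connected bridgeless graph $\mathfrak g'$. Choose two edge-disjoint paths from $x$ to $y$ in $\mathfrak g'$. Delete the edges of the first, and let $\mathfrak g_2$ be the component containing the second. Let $\mathfrak g_1$ consist of all other edges of $\mathfrak g'$. Both graphs are connected and contain $x$ and $y$.

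Let $v_i$ be the value of $\mathfrak g_i$ as a function of the labels of the shared vertices. The contribution of $A^\circ$ on our edge is at most $\max|A^\circ_{jk}|\,\|v_1\|_{\ell^2}\|v_2\|_{\ell^2}$. Now $\|v_i\|_{\ell^2}^2$ is the value of $\mathfrak g_i$ glued to its complex conjugate along the shared vertices. The glued graph has no bridge, because each side of a bridge of $\mathfrak g_i$ must contain a shared vertex. So the contribution is $o(n)$ by (7). The remaining term $a1$ contracts the edge. All three moves preserve balance. ∎

Write $\omega=(\phi(0),W)$ for the data of one wire. For random variables put $\langle\xi,\xi'\rangle=E\bar\xi\xi'$ and $\|\xi\|^2=\langle\xi,\xi\rangle$. For vectors put $\|x\|_n^2=n^{-1}\sum_j|x_j|^2$. A function of $\omega$ and of complex variables $y$ has *charge* $r$ if it is multiplied by $e^{ira}$ under $\phi(0)\to\phi(0)+a$, $y\to e^{ia}y$.

Consider finitely many continuous functions $F_k(\omega;y_0^\pm,\dots,y_{k-1}^\pm)$ of charge one. They recursively define variables $f_k=F_k(\omega;Y)$ and centred circular Gaussian variables $Y_k^\pm$, independent of $\omega$, with
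$$
\langle Y_k^a,Y_l^b\rangle=(\varepsilon\delta_{ab}-\varepsilon^2)\langle f_k,f_l\rangle,\qquad a,b\in\{+,-\}.\tag{8}
$$
Call the sequence *admissible* if the $f_k$ are linearly independent and orthogonal to all the $Y$. On the array, define $\mathbf f_k=F_k(\omega;\mathbf y)$ wire by wire, and $\mathbf y_k^\pm=(P_\pm-\varepsilon)\mathbf f_k$.

**Lemma 2.** *Let the sequence be admissible, with $|F_k|\le c(1+|y|)$. Let $\Psi$ be continuous, of charge zero, and bounded by $c(1+|y|^2)$. Then the average of $\Psi(\omega_j;\mathbf y_j)$ over $j\in I$ tends to $E\Psi(\omega;Y)$ in probability.*

*Proof.* Suppose first that, instead of the growth conditions, $F_k$ and $\Psi$ are polynomials in $y,\bar y,e^{\pm i\phi(0)}$, with bounded continuous functions of $W$ as coefficients. The average expands into finitely many sums over labelled trees. Direct an edge towards the root if it comes from a factor $y$, and away from the root if it comes from $\bar y$. Every edge then carries $P_+-\varepsilon$ or $P_--\varepsilon$. By the charge conditions, the power of $e^{i\phi(0)}$ at a vertex is its out-degree minus its in-degree.

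Averaging over $\omega$ leaves only those patterns of coinciding labels whose quotient graph is balanced. Inclusion–exclusion turns these into values of connected balanced graphs, so Lemma 1 applies. The variance involves two trees sharing a label, and is $O(1/n)$ by (7). The limit is therefore the same for all matrices obeying (3).

To evaluate it, conjugate a matrix with the same limiting spectrum by an independent Haar unitary. By concentration on the sphere, (3) then holds almost surely. Condition on $\omega$ and on the first $k$ steps. The span of the earlier $\mathbf f_i,\mathbf y_i^\pm$ is invariant under $P_\pm$, and the conditional law of ${\cal J}$ is invariant under unitaries fixing this span pointwise. By induction and admissibility,
$$\mathbf f_k=\sum_{i<k}(a_i+o(1))\mathbf f_i+\sum_{i<k,\pm}o(1)\mathbf y_i^\pm+\mathbf f',$$
where $\mathbf f'$ is orthogonal to the span and $\sum a_if_i$ is the projection of $f_k$ on its predecessors.

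The two vectors $(P_\pm-\varepsilon)\mathbf f'$ have components $o(1)\mathbf f'$ along $\mathbf f'$. Their Gram matrix is $(\varepsilon\delta_{ab}-\varepsilon^2+o(1))\|\mathbf f'\|_n^2$, and their law is unitarily invariant in the remaining directions. They can thus be represented by fresh Gaussian vectors, up to $o(1)$ multiples of vectors with bounded empirical moments. Hence $\mathbf y_k^\pm$ is $\sum a_i\mathbf y_i^\pm$ plus the Gaussian innovation required by (8). The law of large numbers completes the induction. Gaussian laws are determined by their moments, so the conclusion extends to continuous $\Psi$ of charge zero and polynomial growth.

For general $F_k$ we construct admissible polynomial sequences whose covariances and iterates $\tilde{\mathbf y}$ approximate the given ones arbitrarily well as $n\to\infty$. Suppose this is done before step $k$. Choose a polynomial $\tilde F$ of charge one with $\|(F_k-\tilde F)(\omega;Y)\|<\delta'$, and then take the earlier approximation sufficiently accurate. Subtracting the Gaussian projection of $\tilde F$ restores admissibility at a cost of at most $2\delta'$. Moreover
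$$\|F_k(\mathbf y)-\tilde F(\tilde{\mathbf y})\|_n\le\|F_k(\mathbf y)-F_k(\tilde{\mathbf y})\|_n+\|(F_k-\tilde F)(\tilde{\mathbf y})\|_n.$$
The first term is small by continuity, tightness and linear growth. The second is asymptotically at most $2\delta'$, by the polynomial case. Since $\|P_\pm-\varepsilon\|\le1$, the induction closes. The same continuity argument applies to $\Psi$. ∎

We apply this to the dynamics with the field frozen at $h=\kappa(t_k){\cal J}s_{t_k}$ on each interval $[t_k,t_{k+1})$, where $t_k=k\Delta$. We work up to the time $(\tau+1)/\eta^6$. The corresponding single-site process is built step by step, and from now on subscripts denote time.

Given $s_{t_k}$ as a function of $\omega$ and the earlier $Y$, let $f_k$ be $s_{t_k}$ minus its projection on those $Y$. Define $Y_k^\pm$ by (8). Later Gaussian innovations are independent of $f_k$, so
$$f_k=(1-\Pi)s_{t_k},$$
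where $\Pi$ is the orthogonal projection on the complex span ${\cal G}$ of all the $Y$. The $f_k$ are linearly independent because each depends on fresh thermal noise. On ${\cal V}={\rm span}\{f_k,Y_k^\pm\}$ define
$$
P_\pm f_k=\varepsilon f_k+Y_k^\pm,\qquad P_aP_b=\delta_{ab}P_a.\tag{9}
$$
By (8) these are mutually orthogonal projections. Put $h=\kappa(t_k)(P_+-P_-)s_{t_k}$ and solve (2) up to $t_{k+1}$.

The same linear relations hold among the vectors on the array. This admissible sequence therefore reproduces the frozen-field dynamics exactly, and Lemma 2 applies to it. The construction is invariant under $(\phi(0),W,Y)\to(-\phi(0),-W,\bar Y)$, so all covariances below are real. Itô's formula gives
$$
ds=(h-s-\psi)\,dt+dB,\qquad\psi=s^2\bar h,\qquad E|dB|^2=2\,dt.\tag{10}
$$
In particular $B_t$ is a continuous function of $(\omega,y)$ of linear growth, so Lemma 2 covers $\chi_n$ as well as $C_n$.

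To remove the discretization we need a tail bound on $h$ that is uniform in $\Delta$. Regard $s,h,f$ as columns indexed by $k$, and $\kappa$ as a diagonal matrix. Write $(1-\Pi)h=\Gamma f$ with $\Gamma$ lower triangular. Then $\xi=h-\Gamma s$ has entries in ${\cal G}$. Gaussian integration by parts and Girsanov's formula give $\Pi s=G\xi$, where
$$G_{kl}=\tfrac12\langle B_{t_{l+1}}-B_{t_l},s_{t_k}\rangle\quad(l<k),$$
and $G_{kl}=0$ otherwise. Bessel's inequality gives $\sum_l|G_{kl}|^2\le\Delta/2$. In the submultiplicative norm $\|A\|_\beta=\max_k\sum_l|A_{kl}|e^{-\beta(t_k-t_l)}$ it follows that $\|G\|_\beta\le1/(2\sqrt\beta)$. Choose $\beta$ so that $\|G\kappa\|_\beta\le1/8$.

With $D=1+G\Gamma$ we have $f=(D-G\kappa{\cal J})s$. Solve this on the eigenspaces $\lambda=0,\pm1$ of ${\cal J}$, whose weights are $\varepsilon_0=1-2\varepsilon$ and $\varepsilon_{\pm1}=\varepsilon$. Applying $1-\Pi$ to $s$ and to $h$ gives
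$$
D=\sum_\lambda\varepsilon_\lambda(1-\lambda G\kappa D^{-1})^{-1},\qquad\Gamma=\kappa\sum_\lambda\varepsilon_\lambda\lambda\,(D-\lambda G\kappa)^{-1}.
$$
Since $G$ is strictly triangular, iterating the first equation from $D=1$ reaches its solution in finitely many steps. The iteration preserves the ball $\|D-1\|_\beta\le1/2$, so $\|\Gamma\|_\beta\le3\max\kappa$. Thus $h=\xi+\Gamma s$ is a Gaussian of bounded variance plus a bounded variable, uniformly in $\Delta$.

Now run the true dynamics $\phi'$ with the same $\omega$, allowing a perturbation of ${\cal J}$ of norm $\delta_0$. For any $\rho>0$,
$$|{\rm Im}(\bar s'h')-{\rm Im}(\bar sh)|\le|h'-h|+\rho|\phi'-\phi|+2(|h|-\rho)_+.$$
Lemma 2 controls the time integrals of $\|(|h|-\rho)_+\|_n^2$ and $\|s_t-s_{t_k}\|_n^2$. Gronwall's inequality then gives, with probability tending to one,
$$
\sup_t\|\phi'-\phi\|_n\le ce^{c\rho}\big(\delta_0+\sqrt\Delta+e^{-\rho^2/c}\big),\tag{11}
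$$
where $c$ is independent of $n,\Delta,\rho$ and of $\delta_0\le1$. By (10), a bound of the same form holds for $B'-B$. We choose $\rho$ large and then $\Delta$ and $\delta_0$ small. *It therefore suffices to prove (6) for the single-site process, uniformly in $\Delta\le\eta^{40}$.*

We turn to the limit $\eta\to0$. Constants now depend only on $\theta$ and the slow time horizon. Put $L=\log^2(1/\eta)$, and let $\tilde O$ denote a bound that ignores powers of $L$. Random errors are measured in $L^2$. Continue the phase to negative times as a stationary free diffusion, with $h=0$. Let ${\cal F}_t$ be generated by *all* the $Y$ and by the phase up to time $t$.

The effective spherical spin is defined as follows. Put $\Lambda_\pm=(1-\Pi)P_\pm$ on ${\cal V}$, and extend it to $L^2$ by $\Lambda_\pm=\varepsilon$ on ${\cal G}^\perp$, consistently with (9). Each $P_\pm v$ equals $P_\pm f$ for some $f\in{\rm span}\{f_k\}$, and then $\Lambda_\pm v=\varepsilon f$. Hence
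$$\langle\Lambda_\pm v,\Lambda_\pm v'\rangle=\varepsilon\langle P_\pm v,P_\pm v'\rangle\qquad(v,v'\in{\cal V}),$$
and $\|\Lambda_\pm\|=O(\eta^4)$. Set
$$X_t^\pm=\eta^{-5}\Lambda_\pm s_t,\qquad Z=\Pi h,\qquad w=(1-\Pi)h,$$
with $X^\pm=0$ at negative times. These processes are adapted, $Z$ is Gaussian, and $X_0^\pm=\eta^3s_0$. At grid times,
$$
\begin{gathered}
w=\kappa\eta^5(X^+-X^-),\qquad\eta^{-5}\Lambda_\pm h=\pm\kappa X^\pm,\qquad\eta^{-5}\Lambda_\pm Z=\pm\kappa X^\pm-\eta^3w,\\
\langle h_t,h_u\rangle=\kappa_t\kappa_u\eta^2\big(\langle X_t^+,X_u^+\rangle+\langle X_t^-,X_u^-\rangle\big).
\end{gathered}\tag{12}
$$
At other times these hold with negligible errors $O(\eta^{19})$. We work until $\|X^+\|^2$ or $\|X^-\|^2$ first reaches $1+\max\theta$, and will show that this never happens. Until then $\|Z\|=O(\eta)$ and $\|w\|=O(\eta^5)$.

The next lemma averages over the fast motion of the phase. It needs only second moments of the feedback $w$.

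**Lemma 3.** *There is a functional $\Phi_t=\Phi_t^{(3)}+\Phi_t^{(5)}+\Phi_t^{(7)}$ of paths on $[t-L,t]$ with the following properties. Its terms are homogeneous polynomials of charge one and of the indicated degrees, with real kernels of mass $O(1)$, and*
$$\Phi_t^{(3)}(Z)=2\bar Z_t\iint_{t-L<u'<u<t}e^{-4(t-u)-(u-u')}Z_uZ_{u'}\,du\,du'.$$
*Let $v=O(\eta^5)$ be ${\cal F}_{t-L}$-measurable, and put $\rho=\sup_{u\in[t-L,t]}\|w_u-v\|$. For every ${\cal F}_{t-L}$-measurable $V$ of sub-Gaussian norm $O(1)$,*
$$
\big\langle V,\ \psi_t-\Phi_t(Z)-\partial_a\Phi_t^{(3)}(Z+av)\big|_{a=0}\big\rangle=\tilde O(\rho+\eta^9),\tag{13}
$$
*where $a$ is real. If $v=0$, then also $E[\psi_t|{\cal F}_{t-L}]=\Phi_t(Z)+\tilde O(\rho+\eta^9)$.*

*Proof.* Write $E'$ for expectation given ${\cal F}_{t-L}$. For $r\ge1$, Itô's formula gives
$$
E's_u^r=e^{-r^2(u-t+L)}s_{t-L}^r+r\int_{t-L}^ue^{-r^2(u-u')}E'\big[hs^{r-1}-\bar hs^{r+1}\big]_{u'}\,du'.
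$$
Start from $E'[\bar h_ts_t^2]$ and split each field as $Z+v+(w-v)$. Take $Z$ and $v$ outside $E'$ and iterate. Give $Z$ weight 1 and $v$ weight 5. Stop expanding a term when it reaches $s^0$, an initial value $s_{t-L}^r$, a factor $w-v$, or weight at least 9. Only finitely many terms arise. Those that reach $s^0$ with weight at most 8 are of type $Z^3,Z^5,Z^7$ or $Z^2v$. The first three types define $\Phi_t$, and the last gives the derivative in (13).

To bound the other terms, restrict to the ${\cal F}_{t-L}$-measurable event
$$|V|\le L,\qquad|Z_t|\le L\eta,\qquad\int_{t-L}^t|Z_u|\,du\le L^2\eta.$$
A term of weight at least 9 has at most two factors $v$, so it contributes $\tilde O(\eta^9)$, since $|s|=1$. A term containing $w-v$ has at most one factor $v$, so it contributes $\tilde O(\rho)$ by Cauchy–Schwarz. An initial-value term has at most one factor $v$, and its exponentials multiply to at most $e^{-L}$.

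The complementary event has probability $O(e^{-L^2/c})$. The second argument in (13) is bounded in $L^{3/2}$, so this event is negligible by Hölder's inequality. When $v=0$ we drop the condition on $V$. The same estimates then hold in $L^2$, and on the complementary event we use $|\psi_t|\le|Z_t|+|w_t|$. ∎

We first use the lemma with $v=0$, to derive the spherical constraint. By Wick's theorem,
$$\Pi\Phi_t(Z)=\int K_t(du)Z_u,$$
where $K_t$ is a deterministic real measure on $[t-L,t]$ of total variation $O(\eta^2)$. Write
$${\cal K}_tX=(\kappa_t-1)X_t-\int K_t(du)\kappa_uX_u,\qquad b_t=\sup_{u\le t}\max_\pm\|X_u^\pm\|\ge\eta^3,$$
with $\kappa_u=\kappa_0$ for $u<0$. Apply $\eta^{-5}\Lambda_\pm$ to (10). Since $B\perp{\cal G}$ and
$$
\eta^{-5}\Lambda_\pm\psi=\eta^{-5}\Lambda_\pm\Pi\psi+\eta^3(1-\Pi)\psi,\tag{14}
$$
Lemma 3 and (12) give
$$
dX^\pm=\big[(\pm1-1)X^\pm\pm{\cal K}_tX^\pm+\tilde O(\eta^4b)\big]dt+\eta^3dB.\tag{15}
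$$
The component $X^-$ is damped at rate 2, so $X^-=O(\eta^3)$.

Write $X=X^+$ and $q=\|X\|^2$. Over a time $L$ the increments of $X$ are $\tilde O(\eta^2b+\eta^3)$, and by (12) those of $Z$ are $\tilde O(\eta^3)$. The kernel of $\Phi^{(3)}$ has mass $\frac12+O(Le^{-L})$, and there are two Wick contractions. Hence $\int K_t(du)=\eta^2q+\tilde O(\eta^4)$, and
$$
\begin{aligned}
dX&=\big[\eta^2(\theta-q)X+\tilde O(\eta^4b+\eta^5)\big]dt+\eta^3dB,\\
\dot q&=2\eta^2(\theta-q)q+2\eta^6+\tilde O\big(\eta^3\sup\nolimits_{u\le t}q_u+\eta^7\big).
\end{aligned}\tag{16}
$$
Starting from $\eta^6$, the function $q$ increases at an exponential rate of order $\eta^2$ until it reaches $\frac12\min\theta$. It then stays above this value and relaxes to $\theta+\tilde O(\eta)$ within a time $\tilde O(\eta^{-2})$. It never reaches $1+\max\theta$, which justifies our standing assumption. With $t_*=\eta^{-5/2}$,
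$$
\|X_t\|^2=\theta(\eta^6t)+\tilde O(\eta)\qquad(t\ge t_*/2).\tag{17}
$$

The state at $t_*$ consists almost entirely of amplified noise. To see this, condition (15) on the Gaussians. The variable $\hat X=E[X|Y]$ starts at zero and has no noise term, so
$$d\hat X/dt=\eta^2(\theta-q)\hat X+\tilde O(\eta^4b).$$
We have $b^2=O(q)$ and $\|\hat X\|^2\le q$. Comparison with (16) bounds the derivative of $\|\hat X\|^2/q$ from above by $\tilde O(\eta^3)$. Therefore
$$
\|E[X_{t_*}|Y]\|^2=\tilde O(\eta^{1/2}).\tag{18}
$$

We next extract the glassy force. For $t\ge t_*$, (16) and (17) show that $X$ varies by only $\tilde O(\eta^3)$ over a time $L$. So Lemma 3 applies with $v=\kappa_t\eta^5X_{t-L}$ and $\rho=\tilde O(\eta^8)$. Put $\zeta=Z/\eta$ and let $V$ range over unit vectors of ${\cal G}$. Since $\Pi$ is bounded from $L^{3/2}$ to $L^2$, we obtain
$$\Pi\psi_t=\int K_t(du)Z_u+\eta^7\,\Pi\big(|\zeta_t|^2X_t+\tfrac12\zeta_t^2\bar X_t\big)+\tilde O(\eta^8).$$
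The last statement of the lemma gives
$$(1-\Pi)\psi_t=\eta^3\Xi_t+\nu_t+\tilde O(\eta^5),$$
where
$$\Xi_t=\tfrac12\big(|\zeta_t|^2-2\|\zeta_t\|^2\big)\zeta_t,\qquad\nu_t=\psi_t-E[\psi_t|{\cal F}_{t-L}].$$
Define the real-linear operator
$${\cal T}_tx=\eta^{-4}\Lambda_+\Pi\big(|\zeta_t|^2x+\tfrac12\zeta_t^2\bar x\big).$$
Its norm on $L^2$ is $O(1)$, and ${\cal T}_tx$ depends only on $E[x|Y]$. Substitution in (14) now yields
$$
dX={\cal K}_tX\,dt+dS,\qquad dS=\eta^3dB-\big[\eta^6(\Xi_t+{\cal T}_tX_t)+\eta^3\nu_t+\tilde O(\eta^7)\big]dt.\tag{19}
$$
The term $\nu$ averages out. Indeed $\nu_t=O(\eta)$, and $\langle\nu_t,\nu_u\rangle=0$ for $|t-u|\ge L$. For any deterministic weight $a$, over a time $O(\eta^{-6})$,
$$
\Big\|\int a_t\,\eta^3\nu_t\,dt\Big\|=\tilde O(\eta)\sup|a|.\tag{20}
$$

The kernel ${\cal K}$ contains all the large corrections. We do not need to compute it, because its memory is short and it acts essentially as a scalar. Move any mass that it has before $t_*$ to the point $t_*$. This changes the integrated equation by only $\tilde O(\eta^4)$. Let $g$ solve $\dot g={\cal K}_tg$ with $g_{t_*}=1$. Since $\eta^2L\to0$, a continuity argument gives $g>0$, $|\dot g|\le c\eta^2g$, and $g_u/g_t\le2$ for $|t-u|\le L$. The ratio $x=X/g$ satisfies
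$$dx_t=\int{\cal K}_t(du)\frac{g_u}{g_t}(x_u-x_t)\,dt+\frac{dS_t}{g_t}.$$
Writing $x_u-x_t=-\int_u^tdx$ makes this a Volterra equation for $dx$, with a kernel of size $O(\eta^2)$ and range $L$. Its Neumann series gives
$$x_t=x_{t_*}+\int_{t_*}^t\big(1+a(t,u)\big)\frac{dS_u}{g_u},$$
with deterministic $a=O(\eta^2L)$.

From here on we index by the slow time $\tau=\eta^6(t-t_*)$. The shift $\eta^6t_*$ tends to zero. Put $\gamma=1/g$, $X_*=X_{t_*}$ and ${\cal B}_\tau=\eta^3(B_t-B_{t_*})$, so that $E|d{\cal B}|^2=2\,d\tau$. Itô's isometry and (20) give
$$
\gamma_\tau X_\tau=X_*+\int_0^\tau\gamma_u\big[d{\cal B}_u-(\Xi_u+{\cal T}_uX_u)\,du\big]+\tilde O(\eta)\sup_{u\le\tau}\gamma_u.\tag{21}
$$
Take norms and use (17). Gronwall's inequality shows that $\gamma$ is bounded, and then
$$\big|\gamma_\tau\sqrt{\theta(\tau)}-\gamma_\sigma\sqrt{\theta(\sigma)}\big|\le c\Big(\int_\sigma^\tau\gamma_u^2\,du\Big)^{1/2}+o(1).$$
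Any sequence with $\eta\to0$ and $\Delta\le\eta^{40}$ thus has a subsequence along which $\gamma$ converges uniformly to a continuous function. We call the limit $\gamma$ again. If it vanished at some time, the last inequality and Gronwall's inequality run backwards would contradict $\gamma_0=1$. So $\gamma>0$.

By (21), $X$ is asymptotically equicontinuous in $L^2$. Along a further subsequence, $\langle X_\sigma,X_\tau\rangle$ converges uniformly to a continuous real symmetric function $C$, with $C(\tau,\tau)=\theta(\tau)$. By (12), $\langle\zeta_\sigma,\zeta_\tau\rangle$ has the same limit.

It remains to identify $C$. Wick's theorem gives, up to $o(1)$,
$$\Pi(|\zeta_\tau|^2\Xi_\sigma)=C^2(\tau,\sigma)\zeta_\sigma,\qquad\Pi(\tfrac12\zeta_\tau^2\bar\Xi_\sigma)=\tfrac12C^2(\tau,\sigma)\zeta_\sigma.$$
Also $\eta^{-4}\Lambda_+\zeta_\sigma=X_\sigma+o(1)$ by (12). Together with Wick's theorem for $\Xi$ itself, this gives
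$$
{\cal T}_\tau\Xi_\sigma=\tfrac32C^2(\tau,\sigma)X_\sigma+o(1),\qquad\langle\Xi_\sigma,\Xi_\tau\rangle=\tfrac12C^3(\tau,\sigma)+o(1).\tag{22}
$$
Define $R$, and with it $\Sigma=\frac32C^2R$, by
$$
\gamma_\tau R(\tau,\sigma)=\gamma_\sigma+\int_\sigma^\tau d\tau'\,\gamma_{\tau'}\int_\sigma^{\tau'}\Sigma(\tau',u)R(u,\sigma)\,du.\tag{23}
$$
The iteration series of this quadratic equation converges on every finite interval. At order $j$ it has at most $4^j$ terms, each bounded by $c^{j+1}(\tau-\sigma)^{2j}/(2j)!$. Put
$$\tilde X_\tau=R(\tau,0)X_*+\int_0^\tau R(\tau,u)\,(d{\cal B}_u-\Xi_u\,du).$$
The operator ${\cal T}_\tau$ annihilates the stochastic integral, and ${\cal T}_\tau X_*=o(1)$ by (18). So (22) gives
$$-{\cal T}_\tau\tilde X_\tau=\int_0^\tau\Sigma(\tau,u)X_u\,du+o(1).$$
By (23) and Fubini's theorem, $\tilde X$ satisfies (21) with $-{\cal T}_uX_u$ replaced by $\int_0^u\Sigma(u,u')\tilde X_{u'}\,du'$. The difference ${\cal D}=X-\tilde X$ therefore obeys
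$$\gamma_\tau{\cal D}_\tau=\int_0^\tau\gamma_u\Big[-{\cal T}_u{\cal D}_u+\int_0^u\Sigma(u,u'){\cal D}_{u'}\,du'\Big]du+o(1),$$
and ${\cal D}=o(1)$ by Gronwall's inequality.

The noise ${\cal B}$ is orthogonal to $X_*$ and to $\Xi$, and $\langle X_*,\Xi_u\rangle=o(1)$ by (18). Consequently, for $\tau\ge\sigma$,
$$
\begin{aligned}
C(\tau,\sigma)={}&\theta(0)R(\tau,0)R(\sigma,0)+2\int_0^\sigma R(\tau,u)R(\sigma,u)\,du\\
&+\tfrac12\int_0^\tau du\int_0^\sigma du'\,R(\tau,u)C^3(u,u')R(\sigma,u').
\end{aligned}\tag{24}
$$
By (23), $\gamma_\tau R(\tau,u)$ is $C^1$ in $\tau$. Setting $\sigma=\tau$ in (24) shows that $\gamma^2\theta$ is $C^1$, with
$$(\gamma^2\theta)'=\gamma^2\Big[2+4\int_0^\tau C^3(\tau,u)R(\tau,u)\,du\Big].$$
With $\mu=\gamma'/\gamma$, this is the third equation of (5). Differentiating (23) and (24) gives the first two. By uniqueness, all subsequences have the same limit.

Finally we return to the physical spins. Let $t=\tau/\eta^6$ and $u=\sigma/\eta^6$, so that $t-u>2L$ for small $\eta$. For any ${\cal F}_u$-measurable $V$, (10) gives
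$$\langle V,s_t\rangle=\int_{t-L}^te^{-(t-t')}\langle V,h_{t'}-\psi_{t'}\rangle\,dt'+O(e^{-L}\|V\|).$$
Take $V=s_u$. Lemma 3 gives $\langle s_u,\psi_{t'}\rangle=O(\eta^3)$, and $\langle s_u,h_{t'}\rangle=\langle\Pi s_u,Z_t\rangle+\tilde O(\eta^3)$. Projecting (10) on ${\cal G}$ gives $\Pi s_u=Z_u+\tilde O(\eta^3)$. Hence
$$\langle s_u,s_t\rangle=\eta^2C(\tau,\sigma)+o(\eta^2).$$
Now take $V=\eta^3B_u$. It has bounded quadratic variation, so it is sub-Gaussian, and it is orthogonal to every function of $Y$. By (13), $\langle V,\psi_{t'}\rangle=O(\eta^7)$. On the other hand,
$$\langle V,h_{t'}\rangle=\langle V,w_{t'}\rangle=\eta^5\big(\langle{\cal B}_\sigma,\tilde X_\tau\rangle+o(1)\big)=\eta^5\Big(2\int_0^\sigma R(\tau,u')\,du'+o(1)\Big).$$
So $\frac12\langle B_u,s_t\rangle=\eta^2\int_0^\sigma R(\tau,u')\,du'+o(\eta^2)$. Together with Lemma 2 and (11), this proves the theorem. ∎

How accurately would the array have to be made? Suppose that every wire is displaced, parallel to itself, by at most $dl$, where $d\le1$. Suppose also that the total flux through the square of side $N_0l$ is wrong by at most $d\,\Phi_0$. The phase error at junction $(j,k)$ is then a sum of three terms of the form $a_jb_k$, each with $\max|a|\max|b|\le2\pi d$. Multiplying the entries of $U$ by $a_jb_k$ amounts to multiplying $U$ by two diagonal matrices. Expanding the exponential gives
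$$\|U'-U\|\le e^{6\pi d}-1.$$
By the last clause of the theorem, a sufficiently small fixed $d$ is tolerated at every size, whether the errors are random or systematic.

The function $C$ also appears in a gauge-invariant quantity. The current through a junction is $I_{jk}=I_c\,{\rm Im}\,z_{jk}$, with $z_{jk}=\bar s_je^{2\pi ijk/N_0}s_k$, and ${\rm Im}\,z\,{\rm Im}\,z'=\frac12{\rm Re}(z\bar z'-zz')$. The junction average of $z(t)\bar z(u)$ is the conjugate of the horizontal correlation times the vertical one. The average of $z(t)z(u)$ is $O(\sqrt{N_0}/n)$, because the matrix $e^{4\pi ijk/N_0}$ has norm at most $\sqrt{N_0}$ for odd $N_0$. In the limit of the theorem, the junction-averaged current autocorrelation is therefore
$$
\overline{I(\tau/\eta^6)\,I(\sigma/\eta^6)}=\tfrac12I_c^2\sqrt{\alpha/2}\,\big[C^2(\tau,\sigma)+o(1)\big].\tag{25}
$$

Like that of Ref. [3], our model neglects charging effects and induced fields, so limits of the kind derived there still constrain a real device. The theorem is asymptotic, and we do not claim that arrays of the size already fabricated [13] are close to the limit. It covers every finite interval of slow time, but says nothing about equilibrium or about times that grow with $n$.

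In conclusion, the equivalence between a disorder-free Josephson network and the $p=4$ spherical model becomes a theorem once the wires are placed at power residues. The spherical constraint, the quartic random force and its memory kernel all emerge from a deterministic pair interaction, with explicit constants and for arbitrary smooth cooling and heating histories in the window (4). Since the proof uses only (3), it applies to any network with that property.
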